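# An O(log log log n)-approximation for replenishment with fixed turnover times

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

In the *replenishment problem with fixed turnover times* (RFTT) we are given a metric $(V,c)$ on $n$ points and a depot $s\in V$. Every other point $v$ is a client with an integer period $\tau_v\ge1$. A schedule chooses a tour from $s$ on each day, and must visit $v$ in every $\tau_v$ consecutive days. MIN-AVG minimizes the average tour length, and MIN-MAX minimizes the largest.

**Previous results.** Bosman, van Ee, Jiao, Marchetti-Spaccamela, Ravi and Stougie [1] gave $O(\log n)$-approximations for both objectives, and a 6-approximation for MIN-MAX on trees. To my knowledge, neither MIN-MAX bound has been improved.

Bosman and Olver [2] later gave an $O(\log\log n)$-approximation for finite-horizon inventory routing. After a reduction of the horizon, as in Section 4, this gives $O(\log\log n)$ for MIN-AVG. A constant factor for inventory routing is still listed as open in [3].

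**New results.**

**Theorem 1.** On arbitrary metrics, both MIN-AVG and MIN-MAX have randomized polynomial-time $O(\log\log\log n)$-approximation algorithms.

In *min-max weighted latency patrolling*, also called *continuous bamboo garden trimming*, one robot walks forever at unit speed in a metric whose points have positive weights. It minimizes the largest product of a point's weight and the time between consecutive visits to that point.

**Corollary 2.** This problem has a randomized polynomial-time $O(\log\log\log n)$-approximation.

**Theorem 3.** MIN-MAX on trees has a deterministic $31/7$-approximation.

| Problem | Best previous factor | This paper |
|---|---|---|
| MIN-MAX, general metrics | $O(\log n)$ [1] | $O(\log\log\log n)$ |
| MIN-AVG, general metrics | $O(\log\log n)$, via [2] | $O(\log\log\log n)$ |
| Patrolling | $O(\log n)$ [4, 5] | $O(\log\log\log n)$ |
| MIN-MAX, trees | $6$ [1] | $31/7<4.43$ |

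As in [1], the output is a compact description from which any day's tour can be computed in polynomial time. Whether general metrics admit a constant factor remains open.

**Idea.** There are essentially $K=O(\log n)$ different periods, and independent sampling loses a factor $\log K$. We sample only inside bands of $O(\log\log n)$ periods, and make all bands share one network.

When a band is processed, the network is thinned. Some clients of the band can then be served at a cost charged to the thinning. The others lie on routes needed by more frequent clients. We serve these by reconnecting the routes and distributing them evenly over time. The main point, proved in Lemmas 9 and 10, is that this preserves the connectivity of the more frequent clients at almost no extra cost.

## 2. Preliminaries

Logarithms are binary. We treat $n$ as an upper bound on $|V|$ that exceeds a suitable constant. "W.h.p." means with probability $1-n^{-\omega(1)}$. We write $c(x)=\sum_e c_ex_e$, and $\delta(S)$ for the edges with exactly one end in $S$. Define
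$$\mathrm{LP}(\tau)=\min\{c(x):x\ge0,\ x(\delta(S))\ge1/\tau_v\text{ whenever }v\in S\subseteq V\setminus\{s\}\}.$$
Half the average edge usage of a schedule is feasible for this program. Hence $\mathrm{LP}(\tau)\le\mathrm{OPT}_{\rm avg}/2$.

Suppose the periods are powers of two. A *block* is an interval $\{a2^i+1,\dots,(a+1)2^i\}$ of days. The *windows* of $v$ are the blocks of length $\tau_v$. A *plan* of length $T$, where $T\ge\max_v\tau_v$ is a power of two, gives each of the first $T$ days a connected multigraph containing $s$. It must visit every client in each of its windows. Doubling the edges turns these graphs into tours.

**Theorem 4.** Suppose all periods are powers of two and at most $2n^2$. In polynomial time, with probability at least $1/2$, one can find a plan of length $T\le n^3$ and total cost $O(\log\log\log n)\,T\,\mathrm{LP}(\tau)$.

Put $\varepsilon=\lceil\log n\rceil^{-2}$, and let $D=2^J$ be the least power of two that is at least $\log^{11}n$. Thus $J=O(\log\log n)$. Besides the Chernoff and Hoeffding bounds, we use three known facts.

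**(F1) Splitting off [6, 7].** Consider a weighted digraph in which in-weight equals out-weight at every vertex. Any vertex $v$ can be eliminated by pairing its entering weight with its leaving weight, and replacing each pair $uv,vw$ by an arc $uw$ of that weight. This can be done so that the minimum cut between any two other vertices is unchanged. It takes polynomial time: for each pair $(u,w)$ in turn, split the largest admissible amount.

**(F2) Cut counting [8].** In a weighted graph with terminal set $R\ni s$, define $m(A)$, for $\emptyset\ne A\subseteq R\setminus\{s\}$, as the least weight of a cut $\delta(U)$ with $U\cap R=A$. If all $m(A)\ge D$, then at most $n^{O(i)}$ sets have $m(A)\le iD$, for each integer $i\ge1$.

This follows from the Karger–Stein bound by bidirecting the graph and eliminating the non-terminals with (F1). Consequently, if each $A$ has a bad event of probability $O(e^{-\Omega(m(A)/\log^9n)})$, then w.h.p. none occurs.

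**(F3) Spanning trees [9].** If $x$ has weight at least 1 on every cut separating a set of terminals, then a minimum spanning tree of the terminals in the metric closure costs at most $2c(x)$.

## 3. Proof of Theorem 4

### 3.1 The recursion

Band $j$ consists of the clients with $D^j\le\tau_v<D^{j+1}$. We serve the even and odd bands separately and superpose the two plans, repeating the shorter one. So fix one parity.

A *call* for band $j$ works on a block $B$ of length $D^{j+2}$. The clients of band $j$ are *low*. The clients of bands $j-2,j-4,\dots$ are *high*, and so is the depot. Put $q_v=|B|/\tau_v$. Then $D\le q_v\le D^2$ for low clients, and $q_v\ge D^3$ for high clients.

The call receives a multigraph on $V$ with capacities $H_e\ge0$. Each edge represents a walk between its ends, and $c_e$ is the length of that walk. The capacities satisfy
$$H(\delta(S))\ge200q_v\quad\text{for every low or high }v\in S\subseteq V\setminus\{s\}.\tag{1}$$
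Some edges are *obligations*. An obligation has capacity 1, and both its ends are low or high.

The call must construct a connected graph containing $s$ for each day of $B$, so that:

- every low or high client is visited in each of its windows in $B$;
- every vertex on the walk of an obligation is visited on some day of $B$.

If there are high clients, it makes $D^2$ calls for band $j-2$, one on each subblock of length $D^j$.

The initial call is for the largest band, on a block of length $T\le D^2\max_v\tau_v\le n^3$. It has no obligations, and $H$ is $200T$ times an optimal LP solution. Sections 3.2–3.7 describe one call.

### 3.2 Thinning

Let $r_v=200q_v$ for high clients, $r_v=100q_v$ for low clients, and $r_v=0$ for other clients. Write $r(S)=\max_{v\in S}r_v$. Compute an optimal solution $x$ of
$$\min\{c(x):0\le x\le H,\ x(\delta(S))\ge r(S)\text{ for all }\emptyset\ne S\subseteq V\setminus\{s\}\}.$$
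We may assume that the total weight between any two vertices is at most $200T$. Put $\Delta=c(H)-c(x)$.

A set $S$ is *critical* if it contains a high client and its constraint is tight. An edge $e$ is *expensive* if $x_e>0$ and $e\in\delta(S)$ for some critical $S$. Other edges are *cheap*. Let $x^{\rm ch}$ be the restriction of $x$ to cheap edges.

**Lemma 5.** We have $c(x^{\rm ch})\le\Delta$. Moreover, one can compute a laminar family $\mathcal L$ of critical sets whose cuts contain every expensive edge.

*Proof.* For small $\theta>0$, consider $x+\theta(H-x-x^{\rm ch})$. It lies between $0$ and $H$, and critical cuts do not decrease. Any other tight set with $r(S)>0$ satisfies $(H-x)(\delta(S))\ge r(S)=x(\delta(S))$ by (1), so its cut does not decrease either. The vector is therefore feasible, and optimality of $x$ gives the first claim.

The second claim is standard uncrossing, as in [10]. Suppose critical sets $S,S'$ cross, and let $a,a'$ attain $r(S),r(S')$. Either $S\setminus S'$ and $S'\setminus S$ contain $a$ and $a'$ respectively, or $S\cap S'$ contains one of them and $S\cup S'$ contains the other.

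By posimodularity or submodularity of cuts, both new sets are critical. The inequality used is then an equality on each edge of positive weight. So a positive edge in $\delta(S)\setminus\delta(S')$ lies in the cut of one of the new sets. If $S'$ belongs to a laminar family, each new set crosses fewer of its members than $S$ does.

Now start with $\mathcal L=\emptyset$. For each expensive edge not yet covered, find a critical set covering it by minimum cut computations. Uncross that set until it crosses no member of $\mathcal L$, and add it. ∎

### 3.3 Routes

Give each obligation an independent, uniformly random *preferred* direction.

**Lemma 6.** W.h.p. each weight $x_e$ can be divided between the two directions of $e$ so that the result is a circulation, and each obligation has weight at least $(1-\varepsilon)x_e$ in its preferred direction.

*Proof.* Let $f$ send $x_e$ along the preferred direction of each obligation. Apply (F2) to $x$, with the low and high vertices as terminals.

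The net outflow of $f$ from a set depends only on its set $A$ of terminals. It is a sum of independent terms $\pm x_e$ with $\sum x_e^2\le m(A)$. By Hoeffding's bound, its absolute value exceeds $\varepsilon m(A)$ with probability at most $2e^{-\varepsilon^2m(A)/2}$. W.h.p. this happens for no $A$.

By max-flow min-cut there is then a signed flow $f'$ with $|f'|\le\varepsilon x$ such that $f+f'$ is a circulation. Give the two directions of $e$ the weights $\frac12\bigl(x_e\pm(f_e+f'_e)/(1+\varepsilon)\bigr)$. ∎

Order the vertices as follows: first the high vertices, then the low clients by nondecreasing period, then the rest. Using (F1), eliminate the non-high vertices from last to first, discarding loops.

Each arc created is a walk in the original graph. Call an arc *cheap* if all its edges are cheap. The final arcs are called *routes*. They form a weighted graph on the high vertices. Let $w_P$ be the weight of route $P$. For $S\subseteq V$, let $g(S)$ be the total weight of routes with exactly one end in $S$.

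A low client $v$ is *local* if, just before its elimination, the cheap arcs at $v$ have total weight at least $2q_v$. Otherwise it is a *transit* client. When two non-cheap arcs are concatenated at a transit client, that occurrence of the client is a *joint*.

**Lemma 7.**

(a) Every nonempty set $A$ of high clients has $g(A)\ge r(A)$. Every $S\in\mathcal L$ has $g(S)=r(S)$, and each route crosses $S$ at most once.

(b) Each transit client $v$ is a joint of routes of total weight at least $48q_v$.

(c) There is a weighted family of trees, of total weighted cost at most $\Delta$, with the following property. For each local client $v$, the trees containing both $v$ and an earlier vertex have total weight at least $q_v$.

*Proof.* (a) In a circulation, each directed cut has half the undirected weight. So (F1) gives the inequality. For $S\in\mathcal L$ we get $r(S)\le g(S)\le x(\delta(S))=r(S)$. Hence no route crosses $S$ twice, and no discarded loop crosses $S$. In particular, discarded loops are cheap.

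(b) At its elimination, $v$ has in-weight at least $50q_v$. Pairs involving a cheap arc have weight less than $2q_v$. All other pairs become joints and end up in routes. A route cannot have two joints at $v$: the closed walk between them would contain an expensive edge, and so would cross a member of $\mathcal L$ twice.

(c) Following the method of [11], we undo the eliminations. We maintain weighted undirected trees that use each cheap arc with exactly its weight. Initially each cheap route is a one-edge tree.

When $v$ is restored, replace each arc created at $v$ by its two halves. A tree with $i\ge1$ such arcs becomes a connected multigraph with $2i$ edges at $v$. It has $i-1$ independent cycles, and every cycle passes through $v$. Remove $i-1$ edges at $v$ to make it a tree again, and make each removed edge a one-edge tree of the same weight. All remaining cheap weight at $v$ also becomes one-edge trees.

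Now $v$ lies in trees whose total weight is at least half the cheap weight at $v$. Each of them contains an earlier vertex. Later steps only enlarge the vertex sets of existing trees.

At the end, the cost is $c(x^{\rm ch})\le\Delta$. Merging identical one-edge trees keeps the family polynomial in size. ∎

### 3.4 Serving local clients

This step uses logarithmic oversampling, as in [2]. It is the only step that loses more than a constant factor.

**Lemma 8.** Suppose the daily graphs already visit every high and transit client in each of its windows in $B$. They can be extended to serve the local clients at expected extra cost at most $(\ln(2J)+1)\Delta$.

*Proof.* For each tree of weight $w$ in Lemma 7(c) and each day of $B$, independently select a copy of the tree, tagged with that day, with probability $\min\{1,w\ln(2J)/|B|\}$. The expected cost is at most $\Delta\ln(2J)$.

Fix a period $\tau$ of the band and a window $I\subseteq B$ of length $\tau$. Put $q=|B|/\tau$. Let $Z$ be the local clients of period $\tau$. Let $Y$ consist of the high vertices and all other low clients of period at most $\tau$. Every vertex earlier than a member of $Z$ lies in $Y\cup Z$.

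Call $v\in Z$ *missed* if no selected tree with its tag in $I$ contains both $v$ and an earlier vertex. This has probability at most $1/(2J)$.

Contract $Y$ to a root, and let $M$ be the cost of a minimum spanning tree on $Z$ and the root. A vertex set that meets $Z$ and avoids $Y$ has its earliest vertex in $Z$. By Lemma 7(c), trees of total weight at least $q$ cross it. So (F3) gives $M\le2\Delta/q$.

Let $\kappa(\theta)$ be the number of non-root components of the graph on $Z$ and the root formed by edges of length at most $\theta$. Then $M=\int_0^\infty\kappa(\theta)\,d\theta$.

Now also connect, for free, vertices lying on a common selected tree with its tag in $I$. A component whose earliest vertex is not missed merges with the root component or with a component containing an earlier vertex. So in expectation at most $\kappa(\theta)/(2J)$ non-root components remain. Integrating over $\theta$, the cheapest *completion edges* that connect all of $Z$ to the root have expected cost at most $M/(2J)\le\Delta/(qJ)$. There are $q$ windows for each of the $J$ periods, so all completion edges cost at most $\Delta$ in expectation.

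It remains to assign the selected trees and completion edges to days. Process periods in increasing order. When we reach $(\tau,I)$, every vertex of $Y$ is visited in $I$. Consider the selected trees with tags in $I$, together with the completion edges for $(\tau,I)$. Any of these trees that has already been placed was placed in a smaller window containing its tag, and hence in $I$.

While an unplaced one contains a vertex visited on a day of $I$, add it to that day's graph. By connectivity, all of $Z$ gets visited in $I$. Each selected tree and completion edge is paid for at most once. ∎

### 3.5 Reconnecting routes

Let $\mathcal T$ be the inclusion tree of $\mathcal L\cup\{V\}$, with one additional leaf for each vertex, attached to the smallest set containing it. For distinct vertices $a,b$, let $C(a,b)$ be the child of their lowest common ancestor on the side of $a$.

We will reconnect routes at *stops*. Each stop is located at a vertex. When we speak of set membership, we mean its location.

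- Each high vertex has a *rising* stop, called a source, and a *falling* stop, called a sink. All other stops are *inner*.
- Each transit client $v$ has a rising stop $v^+$ and a falling stop $v^-$.
- Each directed expensive edge has one stop. If the edge leaves a member of $\mathcal L$, the stop is rising and is at its tail. Otherwise the edge enters a member, and the stop is falling and is at its head.

A *link* is a walk from a stop $a$ to a stop $b$ of one of three kinds:

- **Up:** both stops are rising, $b$ is inner, and every member of $\mathcal L$ containing $b$ contains $a$.
- **Down:** both stops are falling, $a$ is inner, and every member of $\mathcal L$ containing $a$ contains $b$.
- **Top:** $a$ is rising, $b$ is falling, and their locations differ. Moreover, $C(a,b)$ is a non-leaf node unless $a$ is a source, and $C(b,a)$ is a non-leaf node unless $b$ is a sink.

A link leaving the rising stop of an edge must start with that edge. A link entering the falling stop of an edge must end with it.

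A *flow* is a multiset $X$ of links with no directed cycle and with equal in-degree and out-degree at every inner stop. This degree is the stop's *throughput*. A flow decomposes into source–sink paths, each with exactly one top link.

If such a path runs from $p$ to $p'$ and has top link $ab$, the definitions give
$$C(p,p')=C(a,b),\qquad C(p',p)=C(b,a).\tag{2}$$
Likewise, any subpath containing the top link can be regarded as a single top link.

**Each route is such a path.** Let it run from $p$ to $p'$, and put $C=C(p,p')$ and $C'=C(p',p)$. By Lemma 7(a), the only members of $\mathcal L$ that it leaves are subsets of $C$ containing $p$. The only members that it enters are subsets of $C'$ containing $p'$. All departures precede all entries, except that one edge may do both.

Between its source and sink, list in order the stops of its expensive edges, the stop $v^+$ for each joint $v\in C$, and the stop $v^-$ for each joint $v\in C'$. The preceding observations show that the pieces between consecutive stops are links.

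Between any two joints there is an expensive edge. So at most one joint lies outside $C\cup C'$. If there is one, we call it the *owner* of the top link. By Lemma 7(b), each transit client $v$ has weight at least $16q_v$ in one of three roles: as $v^+$, as $v^-$, or as an owner.

Together, the links of all routes have no directed cycle. Indeed, an up link never increases the number of members of $\mathcal L$ containing the current location. It decreases this number if it leaves an edge stop, and no link joins two client stops. The argument for down links is symmetric.

### 3.6 A certificate that survives reconnection

Reconnecting paths changes the graph formed by their ends. We now bound its cuts from below by quantities that depend only on the flow.

Give each node of $\mathcal T$ a *centre*. A leaf is its own centre. An internal node inherits the centre of a child with largest $r$, with ties broken in favour of a child with most vertices. Here $r_s=\infty$.

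When the centre changes along a path to the root, either $r$ increases or the number of vertices at least doubles. Since $r$ takes $O(\log n)$ values, the centre changes $O(\log n)$ times.

Fix $U\subseteq V\setminus\{s\}$ whose set $A$ of high clients is nonempty. Let $u$ be the first vertex of $A$ with $r_u=r(A)=r(U)$. Define labels $\chi\in\{0,1\}$ on $\mathcal T$:

- a leaf has label 1 exactly when its vertex is in $U$;
- an internal node has label 1 exactly when it contains $u$ or its centre is in $A$.

Let $h(C)$ count the steps from label 1 to label 0 on the path from node $C$ to the root. Each such step changes the centre, so $h=O(\log n)$. For a vertex $a$, put $\alpha(a)=\chi(a)-2h(a)$. For distinct vertices $a,b$, with $C=C(a,b)$ and $C'=C(b,a)$, put
$$\varphi(a,b)=\alpha(a)+\alpha(b)+2h(C)+2h(C')-2\chi(C)\chi(C').$$
For a link $ab$ define
$$\omega_U(ab)=\begin{cases}\alpha(a)-\alpha(b)&\text{for an up link},\\ \alpha(b)-\alpha(a)&\text{for a down link},\\ \varphi(a,b)&\text{for a top link.}\end{cases}$$
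All these values are $O(\log n)$ in absolute value.

By (2), the values $\omega_U$ along a source–sink path from $p$ to $p'$ add up to $\varphi(p,p')$. Similarly, merging a subpath into one top link preserves its total. Since $p$ and $p'$ are high, the total $\omega_U(X)$ of a flow **depends on $U$ only through $A$**.

**Lemma 9.**

(a) We have $\varphi(a,b)\le|\chi(a)-\chi(b)|$. Also $\omega_U(ab)\le|\chi(a)-\chi(b)|$ for every link.

(b) Summing over the routes, $\sum_Pw_P\,\omega_U(P)\ge r(U)$.

*Proof.* (a) Write
$$\varphi(a,b)=\chi(a)+\chi(b)-2\bigl[(h(a)-h(C))+(h(b)-h(C'))+\chi(C)\chi(C')\bigr].$$
The bracket is nonnegative, and it is at least 1 when $\chi(a)=\chi(b)=1$. This proves the first claim and covers top links.

For an up link, let $S$ be the parent of leaf $b$. Then $a\in S$. If $\chi(S)=1$, then $h(a)\ge h(S)=h(b)$, so $\omega_U(ab)\le\chi(a)-\chi(b)$. If $\chi(S)=0$, then $h(a)\ge h(S)+\chi(a)$ and $h(b)=h(S)+\chi(b)$, so $\omega_U(ab)\le\chi(b)-\chi(a)$. Down links are symmetric.

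(b) The path from leaf $p$ up to an ancestor $C$ has $\chi(C)-\chi(p)+2(h(p)-h(C))$ label changes. Therefore, with $C=C(p,p')$ and $C'=C(p',p)$,
$$\varphi(p,p')=|\chi(C)-\chi(C')|-\#\{\text{changes from }p\text{ to }C\}-\#\{\text{changes from }p'\text{ to }C'\}.$$

For an internal node $S$, let $S^*$ be the set of high vertices under those children that have the same label as $S$. Consider the contribution of a unit-weight route $pp'$ to $g(S^*)-g(S)$:

- If $S$ is the lowest common ancestor of $p$ and $p'$, it is $|\chi(C)-\chi(C')|$.
- If $S$ contains exactly one end, it is $-1$ when the label changes on the step into $S$, and $0$ otherwise.
- In all other cases it is $0$.

Consequently
$$\sum_Pw_P\,\omega_U(P)=\sum_{S\in\mathcal L\cup\{V\}}\bigl(g(S^*)-g(S)\bigr).$$

If $u\notin S$, then $S^*$ contains the centre of $S$. By Lemma 7(a), this term is nonnegative.

The remaining nodes form a chain $S_1\subset\dots\subset S_\ell=V$. Put $S_0=\{u\}$. Each $S_i^*$ contains the high vertices of $S_{i-1}$ and avoids $s$. Hence $g(S_i^*)\ge r(S_{i-1})$. Also $g(S_i)=r(S_i)$ for $i<\ell$, and $g(V)=0$. These terms telescope to at least $r_u$. ∎

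### 3.7 Distributing a flow over time

Let $X$ be a flow, let $z\ge0$ be a vector of capacities on ordinary metric edges, and let $\rho>0$. Call $(X,z,\rho)$ *valid* if
$$\omega_U(X)+z(\delta(U))\ge\rho\,r(U)\tag{3}$$
for every $U$ as above. Its cost is $c(X)+c(z)$.

When $X$ is used as a capacity vector, each link counts as an ordinary edge between its ends. A link is *direct* if it runs from a source to a sink.

The next lemma uses Euler partitions [12]. We break long trails to obtain concentration, in the spirit of [13].

**Lemma 10 (halving).** Let $(X,z,\rho)$ be valid, with $\rho\ge D^{-2}$ and $|X|=n^{O(1)}$. Suppose disjoint groups of direct links are specified. In polynomial time one can generate random triples $(X',z',\rho/2)$ and $(X'',z',\rho/2)$ such that:

(a) Each throughput and each group is divided as evenly as possible, with expectation one half on each side. Every link of $X$ is part of a link of $X'$ or $X''$.

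(b) Each side has expected cost at most $(1+7\varepsilon)/2$ times the original cost. Its expected number of top links is at most $(1+\varepsilon)/2$ times the original number.

(c) W.h.p. both triples are valid, and each client owning $N\ge D$ top links owns at least $(1-\varepsilon)N/2$ on each side.

*Proof.* At each inner stop, pair up the entering links and pair up the leaving links. If the throughput is odd, pair the two leftover links with each other. Within each group, pair up the tails of its links, leaving at most one unpaired.

Decompose $X$ into source–sink paths. Independently mark each path with more than one link with probability $\varepsilon$.

For a marked path $P_1eP_2$ with top link $e$, replace $e$ by the two top links $eP_2$ and $P_1e$. The links of $P_1$ and $P_2$ remain. The link $eP_2$ inherits the owner of $e$ and the pairing at its tail. The link $P_1e$ inherits the pairing at its head.

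The result $X^+$ is a flow with unchanged throughputs. Each marked path $P$ adds $c(P)$ to the cost and $\omega_U(P)$ to the total of $\omega_U$.

The pairings divide $X^+$ into open and closed trails. Traverse each trail in an independent random direction. Put links traversed forwards in $X'$, and the others in $X''$. Set
$$z'=z/2+3\varepsilon(X+z).$$

Links paired head to head or tail to tail go to opposite sides. Links paired head to tail go to the same side. Thus both sides are flows and (a) holds. Each link goes to either side with probability $1/2$, which gives (b).

For (c), note that marking a path breaks the trail at its top link. Distinct top links lie on distinct paths, so their marks are independent. Hence w.h.p. every trail has $O(\log^4n)$ top links. The claim about owners then follows from Hoeffding's bound, with failure probability $e^{-\Omega(\varepsilon^2N/\log^4n)}$.

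For validity, apply (F2) to $X+z$, with the high vertices as terminals. Lemma 9(a) and (3) give $m(A)\ge\rho\,r(A)\ge D$. Fix $A$, put $m=m(A)$, and choose $U$ attaining this minimum.

By Lemma 9(a), the positive values of $\omega_U$ on $X$ sum to at most $X(\delta(U))$. By (3), all its values sum to at least $-z(\delta(U))$. Therefore
$$\sum_{e\in X}|\omega_U(e)|\le2m,\qquad\sum_{e\in X^+}|\omega_U(e)|\le4m.$$

Each path has $|\omega_U(P)|=O(\log n)$. By Chernoff's bound, the sum of $|\omega_U(P)|$ over marked paths exceeds $4\varepsilon m$ with probability $e^{-\Omega(\varepsilon m/\log n)}$.

For a trail $\Theta$ with a fixed direction, let $a_\Theta$ be the total of $\omega_U$ on its forward links minus the total on its backward links. Each maximal stretch of non-top links consists entirely of up links or entirely of down links. Its contribution telescopes to a difference of two values of $\alpha$. Hence
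$$|a_\Theta|=O(\log^5n),\qquad\sum_\Theta a_\Theta^2=O(m\log^5n).$$

Given the marks, $\omega_U(X')-\omega_U(X^+)/2$ is a sum of independent terms $\pm a_\Theta/2$. Its absolute value exceeds $\varepsilon m$ with probability at most $2e^{-\Omega(m/\log^9n)}$.

By (F2), w.h.p. every $A$ therefore satisfies
$$\omega_U(X'),\ \omega_U(X'')\ \ge\ \omega_U(X)/2-3\varepsilon m(A).$$
These totals depend only on $A$. So the inequality holds for every $U$ with high part $A$. For each such $U$ we have $z'(\delta(U))\ge z(\delta(U))/2+3\varepsilon m(A)$. Both triples are thus valid. ∎

If the call has high clients, we construct its recursive calls in three steps.

**Step 1: make the flow integral.** Let $N$ be the number of routes, and let $k$ be least with $2^k\ge nN$. Section 3.8 checks that $k=O(\log n)$. Let $X$ contain $\lfloor2^kw_P\rfloor$ copies of each route $P$, and put $z=\varepsilon X$.

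By Lemmas 9(b) and 7(a),
$$\omega_U(X)\ge2^kr(U)-O(N\log n),\qquad z(\delta(U))\ge\varepsilon(2^k-N).$$
So $(X,z,2^k)$ is valid. Halve it $k$ times, each time keeping only the first side. Now $\rho=1$.

An expensive obligation $e$ is *passed on* if the stop of its preferred direction now has positive throughput. Its initial throughput was between $2^k(x_e-2\varepsilon)$ and $2^k$. By Lemma 10(a), the current throughput is 0 or 1, and
$$\Pr[e\text{ is passed on}]\ge x_e-2\varepsilon.\tag{4}$$
From now on we keep both sides of every halving, so no walk is lost.

**Step 2: form groups.** Halve once. Decompose the second side into paths, turn each path into one direct link, and group these links by the owners of their top links. Add the two triples together again. The result is valid with $\rho=1$.

Recall that each transit client $v$ had weight at least $16q_v$ in one role. Since $(1-\varepsilon)^{k+1}\ge1/2$, Lemma 10(a,c) shows that $v^+$ or $v^-$ now has throughput at least $q_v$, or that $v$ has a group of at least $q_v$ links. In the last case, the number of owned links stays above $q_v\ge D$ throughout, as the lemma requires.

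**Step 3: divide the days.** Halve for $2J$ further rounds, following the binary subdivision of $B$ and using the inherited groups. By Lemma 10(a), each of the $q_v$ windows of a transit client $v$ receives a link whose walk contains $v$.

Each final subblock has a valid triple $(X,z,D^{-2})$. Decompose its flow into paths. Make each path an obligation between its ends, and add the capacities $z$. Call the result $H'$. By Lemma 9(a) and (3),
$$H'(\delta(U))\ge\omega_U(X)+z(\delta(U))\ge r(U)/D^2.$$
This is exactly (1) for the recursive call.

**Completing the call.** The recursive calls serve all high clients. By meeting their obligations, they also serve all transit clients and all obligations passed on.

Add the walk of every other obligation on a day when one of its ends is visited. Do this after serving the local clients by Lemma 8, so that such a day exists.

If there are no high clients, then $\mathcal L$ is empty, every low client is local, and no obligation is passed on. In that case we perform these last steps starting from the daily graphs $\{s\}$.

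### 3.8 Running time and cost

There are $O(T)$ calls. We stop with failure if a call generates more than $n^9$ obligations.

Thus every input graph has $O(n^9)$ edges. Eliminating a vertex increases the number of arcs by at most $n^2$, because each elementary split either exhausts an arc or finishes a pair $(u,w)$. Hence $N=O(n^9)$ and $k=O(\log n)$.

A route has $O(n)$ expensive edges. We store only its ends, joints and expensive edges, and shortcut the rest. We also shortcut repeated vertices within each new obligation. Neither operation increases cost or loses a required visit. Each halving at most doubles the number of links, and each call has $O(\log n)$ rounds of halving. So all objects have polynomial size.

The total route weight in a call is $O(n^2T)$. By Lemma 10(b), the expected number of obligations it generates is $O(n^2T)=O(n^5)$. Markov's inequality and the w.h.p. statements show that the whole algorithm fails with probability $o(1)$. In the following expectations, failed runs count as zero.

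By (4) and Lemma 5, the obligations not passed on have expected cost at most
$$\sum_{e\text{ obligation}}c_e(1-x_e)+c(x^{\rm ch})+2\varepsilon c(H)\le2\Delta+2\varepsilon c(H).$$
Put $\beta=\ln(2J)+3$. With Lemma 8, a call's own expected cost is at most $\beta\Delta+2\varepsilon c(H)$.

By Lemma 10(b), the inputs of its recursive calls have expected total cost at most
$$(1+\varepsilon)(1+7\varepsilon)^{k+1+2J}c(x)\le(1+\eta)c(x),$$
where $\eta=O(1/\log n)$ is the same for all calls.

Since $c(H)=\Delta+c(x)$, induction shows that a call with $i$ levels of recursion, including itself, has expected total cost at most
$$\beta(1+\eta+2\varepsilon)^i\,c(H).$$
We have $i=O(\log n)$ and $\beta=O(\log\log\log n)$. Initially $c(H)=200T\,\mathrm{LP}(\tau)$. Markov's inequality proves Theorem 4. ∎

## 4. Proofs of Theorem 1 and Corollary 2

Repeating the algorithm of Theorem 4 and keeping the cheapest feasible plan makes its failure probability exponentially small.

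Let $\tau'_v$ be the largest power of two that is at most $(\tau_v+1)/2$. Any $\tau_v$ consecutive days contain a block of length $\tau'_v$. So repeating a plan for $\tau'$ gives a feasible schedule. Also $\tau'_v>\tau_v/4$, and hence $\mathrm{LP}(\tau')\le2\,\mathrm{OPT}_{\rm avg}$.

### MIN-AVG

We remove large periods by a separation argument adapted from [2]. Let $\theta=\max_vc(s,v)/\tau'_v$. Then $\theta\le2\,\mathrm{OPT}_{\rm avg}$. Serve each client with $c(s,v)/\tau'_v\le\theta/n$ by private round trips. Their total average cost is at most $2\theta$.

Let $M$ be the least power of two that is at least $n^2$. Put each remaining client in class $i$ if $M^i\le\tau'_v<M^{i+1}$.

A tour whose largest class is $i$ has length at least $2\theta M^i/n$. Private trips to all clients in classes at most $i-2$ cost at most $2n\theta M^{i-1}$, which is no larger. Thus restricting the tour separately to each class at most triples its total length. The optima of the classes therefore sum to at most $3\,\mathrm{OPT}_{\rm avg}$.

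Apply Theorem 4 to class $i$ with periods $\tau'_v/M^i$, and execute its plan on every $M^i$-th day. The scaling multiplies the LP value by $M^i$, and the execution divides the average cost by $M^i$. Superposing the classes proves Theorem 1 for MIN-AVG.

### MIN-MAX

Put $\Lambda=2\max_vc(s,v)$. Both $\Lambda$ and $\mathrm{OPT}_{\rm avg}$ are lower bounds on $\mathrm{OPT}_{\max}$.

**Lemma 11.** A plan consisting of tours of average length $\bar c$ can be converted, in time polynomial in its size, into a plan whose tours have length at most $10\bar c+\Lambda$.

*Proof.* For each $2^i\le T$, we construct a plan $\Pi_i$ of length $2^i$ for the clients of period at most $2^i$. Its tours will satisfy the bound. In addition, at least half its days will be *light*, meaning that their tours have length at most $2\bar c$.

Choose a block of length $2^i$ in the given plan with average cost at most $\bar c$. Consider its maximal subblocks of average cost greater than $2\bar c$. They are proper and disjoint, and they cover at most half the days. By maximality, each has average cost at most $4\bar c$. Days outside them are light, and we keep their tours. For $i=0$ this finishes the construction.

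On each such subblock, of length $2^\ell$, install $\Pi_\ell$. Concatenate the subblock's original tours into one walk, of length at most $4\bar c\,2^\ell$. Divide this walk equally among the light days of $\Pi_\ell$. Each piece has length at most $8\bar c$. Joining its ends to $s$ and adding it to its light day gives a tour of length at most $10\bar c+\Lambda$.

Within this subblock, $\Pi_\ell$ serves the clients of period at most $2^\ell$. Every visit to a client of larger period stays in the subblock, and hence in the same window. This constructs $\Pi_i$. Return $\Pi_{\log T}$. ∎

Apply Theorem 4 and Lemma 11 to the clients with $\tau_v\le n$, using periods $\tau'_v$. Serve the other clients in round-robin order, with one private trip per day. This adds at most $\Lambda$ per day and completes the proof of Theorem 1. ∎

### Patrolling

Normalize the weights $\gamma_v$ so that the largest is 1, and choose a point of weight 1 as the depot. Set $\tau_v=\lceil1/\gamma_v\rceil$.

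A patrol of value $L$ returns to the depot at least every $L$ time units. Cut it at returns into tours whose durations lie in $[L,2L]$. Any $\tau_v$ consecutive tours last at least $L/\gamma_v$, so they visit $v$. Hence $\mathrm{OPT}_{\max}\le2L$.

Conversely, concatenate the tours of a schedule with maximum tour length $M$. The gap between visits to $v$ is at most $(\tau_v+1)M\le3M/\gamma_v$. Corollary 2 now follows from Theorem 1. ∎

## 5. Proof of Theorem 3

We refine the tour splitting of [1], and round the periods to one of two sequences, a device familiar from pinwheel scheduling [14].

Root the tree at $s$. For an edge $e$, let $\tau(e)$ be the least period below it. As in [1], $L=2\sum_ec_e/\tau(e)$ is a lower bound on the optimum, since $e$ must be traversed twice in every $\tau(e)$ days.

Let $1=m_0<m_1<\cdots$ be integers, each dividing the next. Round all periods down to this sequence, and stop the sequence at the largest rounded period. Write $\hat\tau(e)$ and $\hat L$ for the resulting values.

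**Claim.** There is a schedule whose tours have length at most $2\hat L+\Lambda$.

View a depth-first tour as an interval $I_0$, parametrized by length. Each interior point of an edge occurs twice. Let $\mu_i$ be the measure that has density $1/\hat\tau(e)$ on both copies of $e$ if $\hat\tau(e)\ge m_i$, and density zero otherwise.

Assign $I_0$ to the single residue class modulo $m_0$. Recursively divide the interval of each class modulo $m_i$ into $m_{i+1}/m_i$ closed intervals of equal $\mu_{i+1}$-measure. Assign these to its subclasses modulo $m_{i+1}$.

Each day thus determines nested intervals $I_0\supseteq I_1\supseteq\cdots$, computable in polynomial time. On that day, visit each client of rounded period $m_i$ whose first occurrence lies in $I_i$. The intervals at level $i$ cover $I_0$, so the schedule is feasible.

Fix a day. Let $\ell_i$ be the length of the part of $I_i$ lying on edges with $\hat\tau(e)=m_i$. The construction gives
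$$m_i\mu_i(I_i)=\ell_i+m_{i+1}\mu_{i+1}(I_{i+1}),$$
where the last term is absent at the last level. Hence $\sum_i\ell_i=\hat L$.

Choose a tree point $w$ that occurs in the last interval. Let $y$ be an interior point of an edge $e$ on the path from $s$ to a visited client, with $\hat\tau(e)=m_i$. That client has rounded period at least $m_i$. So it occurs in $I_i$, between the two occurrences of $y$.

If an occurrence of $y$ lies in $I_i$, then $y$ is counted in $\ell_i$. Otherwise its two occurrences enclose $I_i$, and $y$ lies on the path from $s$ to $w$. The subtree connecting the day's clients to $s$ therefore has length at most $\hat L+\Lambda/2$. Doubling it proves the claim.

Now let $a(\tau)$ and $b(\tau)$ be $\tau$ rounded down to the sequences $1,2,4,8,\dots$ and $1,3,6,12,\dots$, respectively. Then
$$\frac47\cdot\frac{\tau}{a(\tau)}+\frac37\cdot\frac{\tau}{b(\tau)}\le\frac{12}{7}.$$
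This is immediate for $\tau=1,2$. For $3\cdot2^i\le\tau<4\cdot2^i$, the two ratios are at most $2$ and $4/3$. For $4\cdot2^i\le\tau<6\cdot2^i$, they are at most $3/2$ and $2$.

So one of the two sequences has $\hat L\le12L/7$. Its tours have length at most $24L/7+\Lambda\le\frac{31}{7}\mathrm{OPT}_{\max}$. ∎
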